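\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\gd}{\dot\gamma}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newenvironment{pf}[1]{\medskip\noindent\textbf{Proof of #1:} }{\hfill$\diamondsuit$\medskip}

\begin{document}

\title{Global well-posedness of the FENE dumbbell model\\ in shear flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We study the FENE dumbbell model of a dilute polymer solution in a planar Couette--Poiseuille flow. A heat equation for the velocity is coupled, through a singular stress, to one Fokker--Planck equation at each point of the channel. Jourdain, Leli\`evre and Le Bris proved in 2004 that the Couette problem is well-posed locally in time when the extensibility parameter exceeds $6$. We prove the existence and uniqueness of a global-in-time weak solution, for data of any size and for all positive values of the parameters. For positive times the shear rate and the polymer stress are bounded, and they are eventually bounded independently of the initial data. The proof combines a dimensional HWI inequality, the De Giorgi--Nash theorem, and barriers carried by the accumulated strain.

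\section{Physical background and the equations}

A small quantity of flexible polymer is enough to make a liquid viscoelastic. In kinetic theory \cite{BCAH}, each molecule is represented by a dumbbell, that is, by two beads joined by a spring. The vector $q$ between the beads is subject to three effects:
\begin{enumerate}
\item[(i)] the velocity gradient of the solvent stretches and rotates it;
\item[(ii)] the spring pulls it back towards the origin;
\item[(iii)] thermal agitation makes it diffuse.
\end{enumerate}
A real molecule has a maximal length, so that $q$ stays in a ball. We take it to be the open unit ball $B$ of $\RR^d$, $d\ge2$. The standard way to enforce this constraint is the finitely extensible nonlinear elastic (FENE) potential
\begin{equation}\label{fene}
U(q)=-k\log(1-|q|^2),\qquad k>0 .
\end{equation}
The number $2k$ is the extensibility parameter, usually called $b$. More generally, we allow any radial potential such that, for some $k,m>0$,
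\begin{equation}\label{hyp}
\nabla U=f(q)\,q,\qquad f-\frac{2k}{1-|q|^2}\in C^2(\overline B),\qquad e^{-U/m}\ \text{is concave on }B .
\end{equation}
Then $U$ is convex and $f\ge0$. The potential \eqref{fene} satisfies \eqref{hyp} with $m=k$. The equilibrium density $M=e^{-U}/\int_Be^{-U}$ is comparable to $(1-|q|^2)^k$.

The fluid fills the gap between two parallel plates. Its velocity is $u(t,y)\,e_1$, where $y\in\Omega=(0,1)$ is the coordinate along $e_2$. Let $\psi(t,y,\cdot)$ be the probability density of $q$. In dimensionless variables (see the Appendix), the Navier--Stokes--Fokker--Planck system becomes
\begin{subequations}\label{system}
\begin{align}
&\rho\,\partial_tu=\partial_y\big(\mu\,\partial_yu+\tau\big)+P(t),\label{equ}\\
&\partial_t\psi+\partial_yu\;q_2\,\partial_{q_1}\psi=\operatorname{div}_q\Big(M\nabla_q\frac{\psi}{M}\Big),\label{eqpsi}\\
&\tau(t,y)=\int_Bf(q)\,q_1q_2\,\psi(t,y,q)\,dq,\\
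&u(t,0)=0,\qquad u(t,1)=V(t),\qquad (u,\psi)|_{t=0}=(u_0,\psi_0),
\end{align}
\end{subequations}
with no flux through $\partial B$. The constants $\rho$ and $\mu$ are positive and otherwise arbitrary. The plate velocity $V\in W^{2,\infty}(\RR^+)$ and the driving pressure gradient $P\in W^{1,\infty}(\RR^+)$ are given.

\medskip

For Hookean springs the shear flow problem reduces to a linear one and is globally well-posed \cite{JLL02}. For FENE springs it remains nonlinear. Jourdain, Leli\`evre and Le Bris \cite{JLL04} studied its stochastic formulation and obtained a unique solution on a short time interval when $2k>6$; see also the survey \cite[Section 3.3.3]{LL}. Local well-posedness for general flows was then proved in \cite{ZZ} for large $k$, and by Masmoudi \cite{M08} for all $k>0$. Global strong solutions are known near equilibrium \cite{M08,BCIP}, and for the two-dimensional corotational model, in which the flow does not stretch the dumbbells \cite{LZZ,M08}. For large data, Masmoudi \cite{M13} constructed global weak solutions of the full model, and Barrett and S\"uli \cite{BS} did so with a diffusion of the centre of mass. These two results give neither uniqueness nor a bounded velocity gradient. Large shear flows are understood for several macroscopic constitutive laws \cite{GS,R}, but the FENE stress obeys no known closed equation. To our knowledge, it has remained open whether large solutions of \eqref{system} stay regular and unique for all time. The purpose of this article is to prove that they do.

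\medskip

Let us explain informally where the difficulty lies. A dumbbell close to $\partial B$ resists further stretching almost like a rigid rod. It then produces a stress of the same order as $\partial_yu$, so that $\partial_y\tau$ is not a lower order term in \eqref{equ}. More precisely, rescale time by $r^2$, and rescale both $y$ and the distance to $\partial B$ by $r$. The leading terms of \eqref{system} near $\partial B$ are unchanged. The dissipation in a parabolic cylinder of radius $r$, divided by $r$, is invariant under this scaling, and the energy estimate only bounds it by $C/r$. We shall first bound this quantity uniformly in $r$. We shall then gain a power of $r$, by showing that few dumbbells are close to full extension.

The main result is stated and proved in Section 2. In the short Section 3 we check \eqref{hyp} for two other classical spring laws.

\medskip
\noindent{\bf Notation:} We write $g=\psi/M$ and
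\[
\gd=\partial_yu,\qquad \sigma=\mu\gd+\tau,\qquad x=x(q)=1-|q|^2 .
\]
The symbols $\nabla$, $\Delta$ and $\partial_1$ act on $q$, and $dq$ is omitted from integrals over $B$. We set $L^2_M=L^2(B;M\,dq)$, with norm $\|\cdot\|_M$, and $H^1_M=\{g\in L^2_M:\nabla g\in L^2_M\}$. By dilation and mollification, $C^\infty(\overline B)$ is dense in $H^1_M$. We call $g$ a \emph{density} if $g\ge0$ and $\int_BgM=1$. Its entropy and its dissipation are
\[
F[g]=\int_Bg\log g\;M\ge0,\qquad D[g]=\int_{\{g>0\}}\frac{|\nabla g|^2}{g}\,M .
\]
Along a solution they are written $F(t,y)$ and $D(t,y)$. Constants may always depend on $d,U,\rho,\mu,V,P$, unless we say otherwise. They never depend on $y$.

\section{Existence, uniqueness and regularity of weak solutions}

We lift the boundary condition by setting
\[
v=u-V(t)\,y,\qquad R=P(t)-\rho V'(t)\,y .
\]
The free energy is
\[
\cE(t)=\int_\Omega\Big(\frac\rho2v^2+F\Big)\,dy .
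\]
We always assume that $g_0(y)=\psi_0(y)/M$ is a density in $L^2_M$ for almost every $y$, and that $\cE(0)<\infty$. A \emph{weak solution} on $[0,T]$ is a solution of the following problem.

\medskip
\noindent{\em Find $v\in C([0,T];L^2(\Omega))\cap L^2(0,T;H^1_0(\Omega))$ and a measurable $g$, with the prescribed initial values, such that $\tau\in L^2((0,T)\times\Omega)$ and
\begin{equation}\label{wv}
\rho\,\partial_tv=\partial_y\sigma+R
\end{equation}
in the sense of distributions, and such that, for almost every $y$, the function $g(\cdot,y)$ belongs to $C([0,T];L^2_M)\cap L^2(0,T;H^1_M)$ and satisfies
\begin{equation}\label{wg}
\frac d{dt}\int_Bg\varphi M+\int_B\nabla g\cdot\nabla\varphi\,M=\gd\int_Bg\,q_2\,\partial_1\varphi\,M\qquad\text{for all }\varphi\in H^1_M .
\end{equation}}

\noindent No bound with respect to $y$ is required of these norms of $g(\cdot,y)$. We can now state our result.

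\begin{theorem}\label{main}
Assume \eqref{hyp}. Let $u_0\in H^1(\Omega)$ satisfy $u_0(0)=0$ and $u_0(1)=V(0)$, and let $g_0\in L^\infty(\Omega;L^2_M)$ be a density for almost every $y$. Then \eqref{system} has a global weak solution, and it is the only weak solution on any interval $[0,T]$. It has the following properties.
\begin{enumerate}
\item[(i)] The function $\min(t,1)^{1/4}\,\partial_yu$ is bounded on $\RR^+\times\Omega$, and $g\in L^\infty((0,T)\times\Omega;L^2_M)$ for all $T$.
\item[(ii)] For all $t_0>0$ and $0<p<k+1$ there is a constant $C$ such that, for almost every $y$, all $t\ge t_0$ and all $\delta>0$,
\[
\int_Bf\,\psi(t,y)\le C,\qquad \int_{\{1-|q|^2\le\delta\}}\psi(t,y)\le C\delta^p .
\]
\item[(iii)] There is a constant $C_*$, independent of the initial data, such that for all large $t$
\[
\|\partial_yu(t)\|_{L^\infty(\Omega)}+\Big\|\int_Bf\,\psi(t)\Big\|_{L^\infty(\Omega)}\le C_* .
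\]
\item[(iv)] On bounded sets of such data, the map $(u_0,g_0)\mapsto(u(t),g(t))$ is Lipschitz continuous for the norm of $L^2(\Omega)\times L^2(\Omega;L^2_M)$, locally uniformly in $t$.
\item[(v)] If moreover $g_0\in H^1(\Omega;L^2_M)$, then for all $T$
\[
u\in L^2(0,T;H^2(\Omega))\cap H^1(0,T;L^2(\Omega)),\qquad g\in L^\infty(0,T;H^1(\Omega;L^2_M)).
\]
\end{enumerate}
\end{theorem}

The integral $\int_Bf\psi$ controls every component of the polymer stress tensor. The threshold $k+1$ in (ii) cannot be raised, as the equilibrium $\psi=M$ shows. The theorem concerns shear flows only: it says nothing about their stability under multidimensional perturbations.

The core of the proof is the following regularity statement, whose constants involve the solution only through its free energy.

\begin{proposition}\label{reg}
Let $0<\varepsilon\le1$ and $0<p<k+1$. Consider a weak solution on an interval containing $[t_0,t_0+\varepsilon]$, with $\cE(t_0)\le\cE_0$. Then, for $t\in[t_0+\varepsilon/2,t_0+\varepsilon]$, almost every $y$ and all $\delta>0$,
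\[
|\gd(t,y)|+\int_Bf\,\psi(t,y)\le C(\cE_0,\varepsilon),\qquad \int_{\{x\le\delta\}}\psi(t,y)\le C(\cE_0,\varepsilon,p)\,\delta^p .
\]
\end{proposition}

The argument has five parts. In Section \ref{s1} we show that the entropy released during a time interval is, on average, at most of the order of the square root of the dissipation. In Section \ref{s2} we deduce that, where the rescaled dissipation is large, the fluid is close to a Newtonian fluid with a bounded measurable viscosity. The De Giorgi--Nash theorem then bounds the rescaled dissipation. In Section \ref{s3} we estimate the mass near $\partial B$ in terms of a H\"older norm of the strain $\int\gd\,dt$. Proposition \ref{reg} is proved in Section \ref{s4}, and Theorem \ref{main} in Section \ref{s5}.

Several tools come from earlier work. The entropy identity is classical \cite{JLLO}, and Hardy-type bounds on the FENE stress are due to Masmoudi \cite{M08,M13}. The dimensional HWI inequality is that of Erbar, Kuwada and Sturm \cite{EKS}. Our compactness argument follows the pattern of \cite{AL}, and the limiting flux is identified as in the theory of $H$-convergence \cite{MT}. Integrating the total stress in time is a device of one-dimensional viscoelasticity \cite{A,Pe}. The behaviour of a diffusion near a square-root boundary goes back to \cite{Pet,Br}. Comparison with a Gaussian translated by the accumulated strain was used by Canc\`es, Catto, Gati and Le Bris \cite{CCGL} to obtain lower bounds in a model of suspensions; our barriers use the strain in the same way, for upper bounds. The local construction, by a fixed point between shear rate and stress, follows the scheme of \cite{JLL04,CCGL}.

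\subsection{The entropy released is sublinear in the dissipation}\label{s1}

We begin with the Fokker--Planck equation at a fixed $y$. We write $\tau[g]=\int_Bfq_1q_2\,gM$. For $0<\delta\le1$, we denote by $\chi_\delta$ a smooth cut-off equal to $1$ on $\{x\le\delta/2\}$ and to $0$ on $\{x\ge\delta\}$, with $|\nabla^j\chi_\delta|\le C\delta^{-j}$ for $j\le2$.

\begin{lemma}\label{FP}
(i) For $g\in H^1_M$,
\begin{equation}\label{hardy}
\int_Bf|g|M\le C\|g\|_{H^1_M},\qquad \tau[g]=\int_Bq_2\,\partial_1g\,M,\qquad |\tau[g]|^2\le C\|g\|_M\|g\|_{H^1_M}.
\end{equation}
(ii) Let $\gd\in L^2(0,T)$ and let $g_0\in L^2_M$ be a density. Then \eqref{wg} has a unique solution in $C([0,T];L^2_M)\cap L^2(0,T;H^1_M)$. It is a density at all times, $F$ is absolutely continuous, and
\begin{gather}
\|g(t)\|_M^2+\int_0^t\|\nabla g\|_M^2\le\|g_0\|_M^2\exp\int_0^t\gd^2,\label{L2}\\
F'+D=\gd\,\tau,\qquad \tau^2\le D .\label{ent}
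\end{gather}
If $\varphi\in L^\infty(0,T;W^{2,\infty}(B))$ and $\partial_t\varphi\in L^2(0,T;L^\infty(B))$, then
\begin{equation}\label{mom}
\frac d{dt}\int_B\varphi\psi=\int_B\big(\partial_t\varphi+\gd\,q_2\partial_1\varphi+\Delta\varphi-f\,q\cdot\nabla\varphi\big)\psi .
\end{equation}
(iii) If $g_1,g_2$ are solutions for the shear rates $\gd_1,\gd_2$, then $\hat g=g_1-g_2$ satisfies
\begin{equation}\label{diff}
\frac d{dt}\|\hat g\|_M^2+\|\nabla\hat g\|_M^2\le2\gd_1^2\,\|\hat g\|_M^2+2(\gd_1-\gd_2)^2\,\|g_2\|_M^2 .
\end{equation}
\end{lemma}

\begin{pf}{Lemma \ref{FP}}
The function $M$ lies in $W^{1,1}(B)$ and vanishes on $\partial B$, and $\nabla M=-fqM$. For smooth $g$ we therefore have
\[
\int_Bf|q|^2|g|M=\int_B\big(d\,|g|+q\cdot\nabla|g|\big)M .
\]
This gives the first bound in \eqref{hardy}, since $f$ is locally bounded in $B$. By density, for every $g\in H^1_M$ the extension of $gM$ by zero belongs to $W^{1,1}(\RR^d)$. Integrations by parts against $gM$ thus produce no boundary term, and the formula for $\tau[g]$ follows. Next,
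\[
\tau[g]=\int_Bq_2\,\partial_1(\chi_\delta g)\,M+\int_B(1-\chi_\delta)fq_1q_2\,gM .
\]
Since $\int_{\{x\le\delta\}}M\le C\delta$ and $f\le C/x$, this is at most $C(\delta^{1/2}\|\nabla g\|_M+\delta^{-1/2}\|g\|_M)$ in absolute value. We choose $\delta=\|g\|_M/\|g\|_{H^1_M}$.

Testing the equations with $g$ and $\hat g$ gives \eqref{L2} and \eqref{diff}. Existence follows by the Galerkin method, and uniqueness from \eqref{diff}. Testing with $1$ and with the negative part of $g$ shows that $g$ is a density. Testing with $\log(g+\eta)$, $\eta>0$, gives
\[
\frac d{dt}\int_B(g+\eta)\log(g+\eta)M+\int_B\frac{|\nabla g|^2}{g+\eta}M=\gd\int_B\frac g{g+\eta}\,q_2\,\partial_1g\,M .
\]
We integrate in time and let $\eta\to0$, using monotone and dominated convergence. This proves the identity in \eqref{ent}. The inequality $\tau^2\le D$ follows from the formula for $\tau[g]$ and the Cauchy--Schwarz inequality. Finally, \eqref{mom} is \eqref{wg} after one integration by parts.
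\end{pf}

The next lemma is where the concavity in \eqref{hyp} is used. We set $N=d+m$, and $W_2$ denotes the quadratic Wasserstein distance.

\begin{lemma}\label{release}
(i) For all densities $g_0\in H^1_M$ and $g_1\in L^2_M$ with $D[g_0]<\infty$,
\begin{equation}\label{hwi}
F[g_0]-F[g_1]\le N\log\Big(1+\frac1N\,W_2(g_0M,g_1M)\sqrt{D[g_0]}\Big).
\end{equation}
In particular $F[g_0]\le2\sqrt{D[g_0]}$.

(ii) For a solution of \eqref{wg}, a compact time interval $I$ and any $t\in I$,
\begin{equation}\label{rel}
\frac1{|I|}\int_I\big(F(s)-F(t)\big)_+\,ds\le2\sqrt N\,\Big(\int_I(\gd^2+D)\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{pf}{Lemma \ref{release}}
Inequality \eqref{hwi} is the $N$-HWI inequality of \cite{EKS} with zero curvature. We recall its short Euclidean proof. Let $\psi_i=g_iM$. By the theorems of Brenier and McCann \cite[Theorems 2.12 and 4.8]{V}, there is a convex function $\phi$ on $\RR^d$, with $|\nabla\phi|\le1$, whose gradient transports $\psi_0$ optimally onto $\psi_1$. Moreover $\psi_0=\psi_1(\nabla\phi)\det\nabla^2\phi$ holds $\psi_0$-almost everywhere, where $\nabla^2\phi$ is the pointwise Hessian. Let $G=e^{-U/m}$. By the concavity of the logarithm, and then that of $G$,
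\begin{align*}
\log\frac{g_0}{g_1(\nabla\phi)}&=m\log\frac{G(\nabla\phi)}{G}+\log\det\nabla^2\phi
\le N\log\Big(\frac{m\,G(\nabla\phi)/G+\operatorname{tr}\nabla^2\phi}N\Big)\\
&\le N\log\Big(1+\frac{\operatorname{tr}\nabla^2\phi-d-\nabla U\cdot(\nabla\phi-q)}N\Big).
\end{align*}
The function $\operatorname{tr}\nabla^2\phi$ is nonnegative and at most the distributional Laplacian of $\phi$. Since $\psi_0\in W^{1,1}(\RR^d)$, mollifying $\psi_0$ and using Fatou's lemma gives
\[
\int_B(\operatorname{tr}\nabla^2\phi-d)\,\psi_0\le-\int_B(\nabla\phi-q)\cdot\nabla\psi_0 .
\]
Now $\nabla\psi_0+\psi_0\nabla U=M\nabla g_0$. By Jensen's inequality,
\[
F[g_0]-F[g_1]\le N\log\Big(1-\frac1N\int_B(\nabla\phi-q)\cdot\nabla g_0\,M\Big),
\]
and \eqref{hwi} follows from the Cauchy--Schwarz inequality. The particular case is obtained with $g_1=1$, since $W_2\le2$.

For (ii), let $e=\int_I(\gd^2+D)$. Extended by zero, $\psi$ solves $\partial_t\psi+\operatorname{div}(\psi w)=0$ in $\RR^d$, with $w=\gd\,q_2e_1-\nabla g/g$. The Wasserstein speed of such a curve is at most $\|w\|_{L^2(\psi)}$ \cite[Theorem 8.3.1]{AGS}. Hence, for $s,t\in I$,
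\[
W_2(\psi(s),\psi(t))\le\int_I(|\gd|+\sqrt D)\le\sqrt{2|I|e}.
\]
From \eqref{hwi} and $\log(1+z)\le\sqrt z$ we get $(F(s)-F(t))_+\le\sqrt N\,(2|I|e\,D(s))^{1/4}$ for almost every $s$. The mean of $D^{1/4}$ over $I$ is at most $(e/|I|)^{1/4}$, and \eqref{rel} follows.
\end{pf}

We return to the coupled system. Testing \eqref{wv} with $v$ and adding \eqref{ent} gives, for any weak solution,
\[
\cE'+\int_\Omega(\mu\gd^2+D)=V\int_\Omega\sigma+\int_\Omega Rv\le\frac12\int_\Omega(\mu\gd^2+D)+C .
\]
We have used $\tau^2\le D$ and $\|v\|_{L^2}\le\|\partial_yv\|_{L^2}\le\|\gd\|_{L^2}$. Since $F\le1+D$ by Lemma \ref{release}, there is $c>0$ such that, for $0<\varepsilon\le1$,
\begin{equation}\label{energy}
\cE(t)\le e^{-c(t-t_0)}\cE(t_0)+C\quad(t\ge t_0),\qquad \int_{t_0}^{t_0+\varepsilon}\!\!\int_\Omega(\gd^2+D)\le C\big(1+\cE(t_0)\big).
\end{equation}

\subsection{The rescaled dissipation is bounded}\label{s2}

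We remove the walls by reflection. We extend $v$ and $R$ to odd $2$-periodic functions of $y$, and $g,\gd,\tau,\sigma,F,D$ to even $2$-periodic ones. The relations $\gd=\partial_yv+V$, \eqref{wv} and \eqref{wg} then hold for $y\in\RR$. For \eqref{wv}, this is because the odd periodization of a test function belongs to $H^1_0(\Omega)$. For $z=(t,y)$ we set
\[
Q_r(z)=(t-r^2,t)\times(y-r,y+r),\qquad E(z,r)=\frac1r\iint_{Q_r(z)}(\gd^2+D),
\]
and $Q_r=Q_r(0,0)$.

We use two standard facts. First, suppose that $w$ has mean zero on $Q_1$ and that $\rho\,\partial_tw=\partial_yS+S_0$ there. Then
\begin{equation}\label{poinc}
\|w\|_{L^2(Q_1)}+\sup_{-1\le t\le0}\|w(t)\|_{L^2(-\frac12,\frac12)}\le C(\rho)\,\big\|\,|\partial_yw|+|S|+|S_0|\,\big\|_{L^2(Q_1)} .
\end{equation}
Indeed, the equation controls the time derivative of a weighted mean of $w$ in $y$, so that the Poincar\'e inequality bounds the first term. The second is bounded, after a cut-off in $y$, by the embedding of $L^2(H^1_0)\cap H^1(H^{-1})$ into $C(L^2)$.

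The second fact is the De Giorgi--Nash theorem \cite[Chapter III]{LSU}. Let $w\in L^2(-1,0;H^1(-1,1))$ solve $\rho\,\partial_tw=\partial_y(\nu\,\partial_yw)$ in $Q_1$, with $\nu$ measurable and $\mu\le\nu\le\mu+1$. Then
\begin{equation}\label{dgn}
\operatorname*{osc}_{Q_r}w\le Cr^\alpha\|w\|_{L^2(Q_1)}\qquad(0<r\le1/2),
\end{equation}
where $C$ and $\alpha>0$ depend only on $\rho$ and $\mu$.

\begin{lemma}\label{decay}
There are $\kappa\in(0,1/4)$ and $K_0>0$ such that, for every weak solution on $[0,T]$, every $r\le1$ and every $z=(t,y)$ with $r^2\le t\le T$,
\[
E(z,\kappa r)\le\tfrac12E(z,r)+K_0 .
\]
Consequently $E(z,r')\le\kappa^{-1}\big(E(z,r)+2K_0\big)$ for all $0<r'\le r$.
\end{lemma}

\begin{pf}{Lemma \ref{decay}}
The second assertion follows by iterating the first. The number $\kappa$ will be chosen at the end, in terms of $\rho$ and $\mu$ only. Suppose that no $K_0$ works for this $\kappa$. There are then weak solutions, points $z_n=(t_n,y_n)$ and radii $r_n\le1$ such that
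\[
E(z_n,\kappa r_n)>\tfrac12E(z_n,r_n)+n .
\]
Set $K_n^2=E(z_n,r_n)$. Since $K_n^2\ge\kappa E(z_n,\kappa r_n)$, we have $K_n\to\infty$.

\smallskip
\emph{Step 1: rescaling.} On $Q_1$ we define
\[
v_n=\frac{v-c_n}{K_n},\quad a_n=\frac{r_n\gd}{K_n},\quad \sigma_n=\frac{r_n\sigma}{K_n},\quad D_n=\frac{r_n^2D}{K_n^2},\quad F_n=\frac F{K_n^2}.
\]
The right-hand sides are evaluated at $(t_n+r_n^2t,y_n+r_ny)$, and the constant $c_n$ is such that $v_n$ has mean zero. Then
\begin{gather}
\iint_{Q_1}(a_n^2+D_n)=1,\qquad \frac1\kappa\iint_{Q_\kappa}(a_n^2+D_n)>\frac12,\label{norm}\\
\rho\,\partial_tv_n=\partial_y\sigma_n+R_n,\qquad \sigma_na_n=\mu a_n^2+D_n+\partial_tF_n,\qquad(\sigma_n-\mu a_n)^2\le D_n .\label{resc}
\end{gather}
Both $R_n$ and $\partial_yv_n-a_n$ tend to zero uniformly. We apply \eqref{rel} for each $y$ and integrate in $y$. By \eqref{norm} and the Cauchy--Schwarz inequality,
\begin{equation}\label{small}
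\sup_{-1\le t\le0}\iint_{Q_1}\big(F_n(s,y)-F_n(t,y)\big)_+\,ds\,dy\le\frac C{K_n}.
\end{equation}
Let $\overline F_n(y)$ be the mean of $F_n(\cdot,y)$ over $(-1,0)$. Averaging \eqref{small} in $t$ shows that $F_n-\overline F_n\to0$ in $L^1(Q_1)$. Hence $\partial_tF_n\to0$ in the sense of distributions.

By \eqref{poinc} and the Aubin--Lions lemma, along a subsequence $v_n\to w$ strongly in $L^2(Q_1)$, while $a_n\rightharpoonup\partial_yw$ and $\sigma_n\rightharpoonup S$ weakly in $L^2(Q_1)$. We have $\rho\,\partial_tw=\partial_yS$ and $\|w\|_{L^2(Q_1)}\le C(\rho,\mu)$.

\smallskip
\emph{Step 2: the limit is a Newtonian fluid.} Let $0\le\varphi\in C_c^\infty(Q_1)$. Testing the equation for $v_n$ with $\varphi v_n$ gives
\[
\iint\varphi\,\sigma_n\partial_yv_n=\iint\Big(\frac\rho2\,\partial_t\varphi\,v_n^2-\partial_y\varphi\,\sigma_nv_n+\varphi R_nv_n\Big).
\]
The right-hand side passes to the limit, and $w$ satisfies the same identity without source. Therefore $\iint\varphi\,\sigma_na_n\to\iint\varphi\,S\,\partial_yw$. By \eqref{resc} and weak lower semicontinuity,
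\[
\iint\varphi\,S\,\partial_yw=\lim_n\iint\varphi\,(\mu a_n^2+D_n)\ge\iint\varphi\,\big(\mu(\partial_yw)^2+(S-\mu\,\partial_yw)^2\big).
\]
Thus $\tau_\infty=S-\mu\,\partial_yw$ satisfies $\tau_\infty^2\le\tau_\infty\,\partial_yw$ almost everywhere. It vanishes where $\partial_yw$ does, and elsewhere $0\le\tau_\infty/\partial_yw\le1$. In other words $S=\nu\,\partial_yw$ with $\mu\le\nu\le\mu+1$. By \eqref{dgn}, there is a constant $\bar w$ such that
\begin{equation}\label{osc}
\iint_{Q_{2\kappa}}|w-\bar w|^2\le C(\rho,\mu)\,\kappa^{3+2\alpha}.
\end{equation}

\emph{Step 3: return to the sequence.} Let $\zeta(y)$ be a cut-off supported in $(-2\kappa,2\kappa)$ and equal to $1$ on $(-\kappa,\kappa)$, with $|\zeta'|\le2/\kappa$. Let $\eta(t)$ be nondecreasing, equal to $0$ for $t\le-4\kappa^2$ and to $1$ for $t\ge-\kappa^2$, with $\eta'\le\kappa^{-2}$. We set $w_n=v_n-\bar w$ and test the equation for $v_n$ with $\eta\zeta^2w_n$. The term at $t=0$ is nonnegative, and dropping it gives
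\[
\iint\eta\zeta^2(\mu a_n^2+D_n+\partial_tF_n)\le\iint\Big(\frac\rho2\eta'\zeta^2w_n^2-2\eta\zeta\zeta'\sigma_nw_n\Big)+o(1).
\]
By \eqref{small},
\[
\iint\eta\zeta^2\partial_tF_n=\iint\eta'(s)\,\zeta^2\,\big(F_n(0,y)-F_n(s,y)\big)\,ds\,dy\ge-\frac C{\kappa^2K_n}.
\]
Since $\sigma_n^2\le(\mu+1)(\mu a_n^2+D_n)$, the term containing $\sigma_n$ can be absorbed by Young's inequality. The strong convergence of $v_n$ and \eqref{osc} now give
\[
\limsup_n\frac1\kappa\iint_{Q_\kappa}(a_n^2+D_n)\le\frac{C(\rho,\mu)}{\kappa^3}\iint_{Q_{2\kappa}}|w-\bar w|^2\le C_1(\rho,\mu)\,\kappa^{2\alpha}.
\]
If $\kappa$ is chosen so that $C_1\kappa^{2\alpha}<1/2$, this contradicts \eqref{norm}.
\end{pf}

\subsection{The dumbbells do not accumulate at full extension}\label{s3}

In this section $y$ is fixed again, and $\psi=gM$ is a solution given by Lemma \ref{FP}. We denote by $\gamma$ and $\Pi$ time primitives of $\gd$ and $\tau$, and we set
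\[
\omega(t,\delta)=\int_{\{x\le\delta\}}\psi(t).
\]
All time intervals have length at most $1$. We write $[\,\cdot\,]_{\beta,I}$ for the H\"older seminorm of exponent $\beta$ on $I$. No constant below depends on a norm of $\gd$.

Given a reference time $t_*$, we define
\begin{equation}\label{frame}
c(s)=\gamma(t_*)-\gamma(s),\qquad Z(s,q)=q+c(s)\,q_2e_1,\qquad \ell=|Z|^2=|q|^2+2c\,q_1q_2+c^2q_2^2 .
\end{equation}
Then
\begin{equation}\label{inv}
(\partial_s+\gd\,q_2\partial_1)Z=0,\qquad q\cdot\nabla\ell=2\ell .
\end{equation}
The shear rate thus disappears from \eqref{mom} when the test function is a function of $Z$. As long as $|c|\le1$, we also have
\begin{equation}\label{ell}
\big|\ell-|q|^2\big|\le3|c|,\qquad \big||\nabla\ell|^2-4|q|^2\big|\le C|c|,\qquad0\le\Delta\ell\le2d+2 .
\end{equation}

Here is a first consequence. Let $s<t$ be such that $|\gamma-\gamma(s)|\le1$ on $[s,t]$. Take $t_*=s$ and $0<\delta\le1/4$. Let $j$ be a smooth convex function which vanishes on $(-\infty,1-2\delta]$, has slope $1$ on $[1-\delta,\infty)$, and satisfies $j''\le C/\delta$. By \eqref{mom} and \eqref{inv}, the time derivative of $\int_Bj(\ell)\psi$ is
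\[
\int_B\big(|\nabla\ell|^2j''(\ell)+\Delta\ell\,j'(\ell)-2f\ell\,j'(\ell)\big)\psi .
\]
Since $j\ge0$, and $\ell=|q|^2$ at time $s$, integration over $[s,t]$ gives
\begin{equation}\label{force}
\int_s^t\!\int_{\{\ell\ge1-\delta\}}f\psi\le C\delta\,\omega(s,2\delta)+\frac C\delta\int_s^t\!\int_{\{\ell\ge1-2\delta\}}\psi .
\end{equation}

\begin{lemma}[The total stress controls the strain]\label{strain}
If $[\mu\gamma+\Pi]_{1/2,I}\le K$, then $[\gamma]_{1/2,I}\le C(K)$.
\end{lemma}

\begin{pf}{Lemma \ref{strain}}
We claim that
\begin{equation}\label{sign}
0\le\gamma-\gamma(s)\le1\ \text{ on }[s,t]\quad\Longrightarrow\quad\Pi(t)-\Pi(s)\ge-C_2\sqrt{t-s}.
\end{equation}
Take $t_*=s$ and $\delta=\sqrt{t-s}/4$. Only the region $\{q_1q_2<0\}$ contributes negatively to $\tau$. There $\ell\ge|q|^2$, because $c\le0$. The part of this region where $x\le\delta$ is therefore contained in $\{\ell\ge1-\delta\}$, and on the remaining part $f\le C/\delta$. By \eqref{force}, $\Pi(t)-\Pi(s)\ge-C\delta-C(t-s)/\delta$, which is \eqref{sign}.

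Now let $s<t$ in $I$. By the symmetry $q_1\mapsto-q_1$, which changes the signs of $\gamma$ and $\Pi$, we may assume that $\Gamma=\min(1,\gamma(t)-\gamma(s))$ is positive. Let $t'$ be the first time after $s$ at which $\gamma=\gamma(s)+\Gamma$. Let $s'$ be the last time in $[s,t']$ at which $\gamma=\gamma(s)$. Applying \eqref{sign} on $[s',t']$, we find
\[
\mu\Gamma\le(K+C_2)\sqrt{t-s}.
\]
If $(K+C_2)\sqrt{t-s}<\mu$, then $\Gamma<1$ and this is the desired bound. Longer intervals are subdivided.
\end{pf}

\begin{lemma}[Mass of the boundary layer]\label{layer}
Let $1/2\le\beta<1$, and assume that $[\gamma]_{\beta,[t-\theta_0,t]}\le K$.
\begin{enumerate}
\item[(i)] If $\beta=1/2$, there is $p_0=p_0(K)\in(0,1)$ such that $\omega(t,\delta)\le C(K,\theta_0)\,\delta^{p_0}$ for all $\delta>0$.
\item[(ii)] If $\beta>1/2$ and $0<p<k+1$, then $\omega(t,\delta)\le C(K,\theta_0,\beta,p)\,\delta^p$ for all $\delta>0$.
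\end{enumerate}
\end{lemma}

\begin{pf}{Lemma \ref{layer}}
Let $\theta_1\le\theta_0$ be a small positive number, independent of $\delta$, with $K\theta_1^\beta\le1$. It will be reduced once in each case. Since $\omega\le1$, we may assume $\delta^2<\theta_1$. We take $t_*=t$ in \eqref{frame} and set
\[
\theta=t-s+\delta^2,\qquad X=1-\ell+3K\theta^\beta,\qquad \xi=X/\sqrt\theta,
\]
for those $s\le t$ for which $\theta\le\theta_1$. Then $|c(s)|\le K\theta^\beta$. Let $a=|\nabla\ell|^2$ and $b=\Delta\ell+3K\beta\theta^{\beta-1}$. By \eqref{ell},
\begin{equation}\label{coef}
X\ge x>0,\qquad a\le4+C\theta^\beta,\qquad|a-4|+|\ell-1|\le C(X+\theta^\beta),\qquad0\le b\le b_0\theta^{\beta-1},
\end{equation}
where $C$ and $b_0$ depend on $K$ but not on $\theta_1$. At $s=t$ we have $\xi\le1+3K$ on $\{x\le\delta\}$. For a function $\Theta(\theta,X)$, \eqref{mom} and \eqref{inv} give
\begin{equation}\label{dual}
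\frac d{ds}\int_B\Theta\,\psi=\int_B(\cL\Theta)\,\psi,\qquad \cL\Theta=-\partial_\theta\Theta+a\,\partial_X^2\Theta+(2f\ell-b)\,\partial_X\Theta .
\end{equation}

\emph{Case (i).} Let $\Lambda=b_0+2$. Define $J$ on $\RR^+$ by $J(0)=0$ and $J'(\xi)=\exp(\Lambda\min(\xi,2\Lambda))$. Choose $\lambda\in(0,1/2)$, depending on $K$, so small that $\lambda aJ'\le1$. We take
\[
\Theta=\theta^{-\lambda}e^{-\lambda J(\xi)},
\]
which is admissible in \eqref{mom} since $J'$ is Lipschitz continuous. As $f\ell\,\partial_X\Theta\le0$, we have almost everywhere
\[
\frac{\theta\,\cL\Theta}\Theta\le\lambda-\lambda J'\Big(\frac\xi2-b_0+a\frac{J''}{J'}-\lambda aJ'\Big).
\]
If $\xi>2\Lambda$, the bracket is at least $\Lambda-b_0-1=1$. If $\xi<2\Lambda$, then $X\le2\Lambda\sqrt{\theta_1}$, so that $a\ge1$ by \eqref{coef} when $\theta_1$ is small. Since $J''/J'=\Lambda$ there, the bracket is again at least $1$. As $J'\ge1$, we conclude that $\cL\Theta\le0$. Integrating \eqref{dual} from $\theta=\theta_1$ to $\theta=\delta^2$ yields
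\[
\delta^{-2\lambda}e^{-\lambda J(1+3K)}\,\omega(t,\delta)\le\theta_1^{-\lambda}.
\]
This proves (i) with $p_0=2\lambda$.

\emph{Case (ii).} Write $p=16\lambda(k+1)$, so that $0<\lambda<1/16$, and take
\[
\Theta=\theta^{-p/2}e^{-\lambda\xi^2}.
\]
Then
\[
\frac{\theta\,\cL\Theta}\Theta=\frac p2-2\lambda(a+2fX\ell)-\lambda(1-4\lambda a)\,\xi^2+2\lambda bX .
\]
By \eqref{hyp} and $X\ge x$, we have $fX\ge2k-CX$. With \eqref{coef}, this gives
\[
a+2fX\ell\ge4(k+1)-C(X+\theta^\beta).
\]
For $\theta_1$ small, $1-4\lambda a\ge c_0:=(1-16\lambda)/2$. Using $X=\sqrt\theta\,\xi$ and the bound on $b$, we obtain
\[
\frac{\theta\,\cL\Theta}\Theta\le-\lambda c_0\,\xi^2+C\theta^{\beta-1/2}\xi+C\theta^\beta\le C\theta^{2\beta-1}.
\]
Since $\beta>1/2$, the function $\theta^{2\beta-2}$ is integrable at $0$. The Gronwall lemma applied to \eqref{dual} gives $\delta^{-p}e^{-\lambda(1+3K)^2}\omega(t,\delta)\le C\theta_1^{-p/2}$.
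\end{pf}

\begin{lemma}[Regularity of the polymer stress]\label{stress}
Assume that $[\gamma]_{1/2,I}\le K$, and that $\omega(t,\delta)\le K\delta^p$ for all $t\in I$ and $\delta>0$.
\begin{enumerate}
\item[(i)] If $0<p<1$, then $[\Pi]_{(1+p)/2,I}\le C(K,p)$.
\item[(ii)] If $1<p\le2$, then $\sup_I\int_Bf\psi+[\tau]_{(p-1)/8,I}\le C(K,p)$.
\end{enumerate}
\end{lemma}

\begin{pf}{Lemma \ref{stress}}
For (i), let $s<t$ in $I$, $\delta=\sqrt{t-s}$ and $\delta'=(1+3K)\delta$. By subdividing we may assume $\delta'\le1/4$. With $t_*=s$, \eqref{ell} gives on $[s,t]$ the inclusions
\[
\{x\le\delta\}\subset\{\ell\ge1-\delta'\},\qquad\{\ell\ge1-2\delta'\}\subset\{x\le3\delta'\}.
\]
Hence \eqref{force}, applied with $\delta'$, yields $\int_s^t\int_{\{x\le\delta\}}f\psi\le C\delta^{1+p}$. Summing over dyadic layers and using $f\le C/x$, we also get $\int_{\{x>\delta\}}f\psi\le C\delta^{p-1}$ at each time. Therefore $\int_s^t|\tau|\le C\delta^{1+p}$.

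For (ii), the dyadic sum now gives $\int_{\{x\le\delta\}}f\psi\le C\delta^{p-1}$ for $\delta\le1$. In particular $\int_Bf\psi\le C$. Let $\varphi=(1-\chi_\delta)fq_1q_2$, extended by zero to $\RR^d$. By \eqref{hyp}, $\|\varphi\|_{C^2}\le C\delta^{-3}$. We apply \eqref{mom} to $\varphi(Z)$ with $t_*=t$, and use \eqref{inv} and $|Z(s,q)-q|\le K\sqrt{t-s}$. This gives
\[
\Big|\int_B\varphi\,\psi(t)-\int_B\varphi\,\psi(s)\Big|\le C\delta^{-3}\sqrt{t-s}.
\]
Thus $|\tau(t)-\tau(s)|\le C(\delta^{p-1}+\delta^{-3}\sqrt{t-s})$, and we choose $\delta=(t-s)^{1/8}$.
\end{pf}

\subsection{The shear rate is bounded}\label{s4}

We first recall some facts on the heat equation. Let $A$ and $A_D$ be the operator $-(\mu/\rho)\partial_y^2$ on $\Omega$, with Neumann and Dirichlet conditions respectively. Equation \eqref{wv} reads
\[
\rho\,\partial_tv=\partial_y(\mu\,\partial_yv+h),\qquad h=\tau+Py-\tfrac12\rho V'y^2 .
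\]
Note that $h-\tau$ is bounded and Lipschitz continuous in time. Expanding $v$ in a sine series, we find, for any starting time $s_0$,
\begin{equation}\label{duh}
\gd(t)=V(t)+\partial_ye^{-(t-s_0)A_D}v(s_0)-\frac1\mu\,\cK h(t),\qquad \cK h(t)=\int_{s_0}^tAe^{-(t-s)A}h(s)\,ds .
\end{equation}
For $h\in L^2$, the last integral is defined mode by mode. The sine series, and the heat kernel obtained by reflection, give for $0<t\le1$
\begin{equation}\label{heat}
\|\partial_ye^{-tA_D}w\|_{L^\infty}\le C\min\big(t^{-3/4}\|w\|_{L^2},\,t^{-1/4}\|w\|_{H^1_0}\big),\qquad\|Ae^{-tA}\|_{L^\infty\to L^\infty}\le\frac Ct .
\end{equation}
When $h$ is H\"older continuous in time, we use the identity
\begin{equation}\label{cancel}
\cK h(t)=\int_{s_0}^tAe^{-(t-s)A}\big(h(s)-h(t)\big)\,ds+\big(1-e^{-(t-s_0)A}\big)h(t).
\end{equation}
We also use the maximal H\"older regularity of analytic semigroups \cite[Theorem 4.3.1]{Lu}. If $0<\beta<1$, $I=[s_0,s_1]$ has length at most $1$, and $H(s_0)=0$, then
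\begin{equation}\label{maxreg}
\|\cK H\|_{C^\beta(I;L^\infty(\Omega))}\le C(\beta)\,\|H\|_{C^\beta(I;L^\infty(\Omega))}.
\end{equation}

\begin{pf}{Proposition \ref{reg}}
Let $I_j=[t_0+j\varepsilon/10,\,t_0+\varepsilon]$. In this proof, constants and exponents may depend on $\cE_0$ and $\varepsilon$. All estimates are uniform for almost every $y$.

\smallskip
\emph{Step 1: the strain is $C^{1/2}$ in time.} By \eqref{energy} and Lemma \ref{decay}, applied from the radius $\sqrt{\varepsilon/10}$, we have $E(z,r)\le C$ whenever $z=(t,y_0)\in I_1\times\RR$ and $r^2\le\varepsilon/10$. We rescale $Q_r(z)$ to $Q_1$ as in the proof of Lemma \ref{decay}, with $1$ in place of $K_n$. This gives functions $\tilde v,\tilde\sigma,\tilde R$ such that $\partial_y\tilde v$, $\tilde\sigma$ and $\tilde R$ are bounded in $L^2(Q_1)$. The function $\Psi=\int_{-1}^0\tilde\sigma\,dt$ is then bounded in $L^2(-1,1)$, and
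\[
\partial_y\Psi=\rho\big(\tilde v(0)-\tilde v(-1)\big)-\int_{-1}^0\tilde R\,dt
\]
is bounded in $L^2(-\frac12,\frac12)$ by \eqref{poinc}. Hence $|\Psi|\le C$ on $(-\frac12,\frac12)$. As $y_0$ is arbitrary, this means that
\[
\Big\|\int_{t-r^2}^t\sigma(s)\,ds\Big\|_{L^\infty(\Omega)}\le Cr .
\]
We apply this to rational $t$ and $r^2$, and use continuity in time. It follows that $[\mu\gamma+\Pi]_{1/2,I_1}\le C$ for almost every $y$. Lemma \ref{strain} then gives $[\gamma]_{1/2,I_1}\le C$.

\smallskip
\emph{Step 2: the exponent exceeds $1/2$.} By Lemma \ref{layer}(i), $\omega(t,\delta)\le C\delta^{p_0}$ for $t\in I_2$. By Lemma \ref{stress}(i), $[\Pi]_{\beta,I_2}\le C$ with $\beta=(1+p_0)/2\in(1/2,1)$. Let $s_0$ be the left endpoint of $I_2$ and $H(t)=\int_{s_0}^th$. Then $H$ is bounded in $C^\beta(I_2;L^\infty(\Omega))$. Integration in time commutes with the convolution $\cK$, so that \eqref{duh} gives
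\[
\gamma(t)-\gamma(s_0)=\int_{s_0}^t\Big(V(s)+\partial_ye^{-(s-s_0)A_D}v(s_0)\Big)ds-\frac1\mu\,\cK H(t).
\]
The integrand is bounded on $I_3$ by \eqref{heat} and \eqref{energy}. Together with \eqref{maxreg}, this proves $[\gamma]_{\beta,I_3}\le C$.

\smallskip
\emph{Step 3: conclusion.} By Lemma \ref{layer}(ii), $\omega(t,\delta)\le C(p)\delta^p$ on $I_4$ for every $p<k+1$. Since $k>0$, we may apply Lemma \ref{stress}(ii) with some $p>1$. Hence $\int_Bf\psi\le C$ on $I_4$, and $h$ is bounded in a H\"older space on $I_4$ with values in $L^\infty(\Omega)$. We use \eqref{duh} once more, starting from the left endpoint of $I_4$. By \eqref{heat} and \eqref{cancel}, $\|\gd(t)\|_{L^\infty}\le C$ on $I_5=[t_0+\varepsilon/2,t_0+\varepsilon]$.
\end{pf}

\subsection{The solution is global and unique}\label{s5}

\begin{lemma}\label{local}
For data as in Theorem \ref{main}, there is a weak solution on some interval $[0,T]$ such that $t^{1/4}\gd$ is bounded. The time $T>0$ and the bound depend on the data only through upper bounds for $\|u_0\|_{H^1}$ and $\|g_0\|_{L^\infty(\Omega;L^2_M)}$.
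\end{lemma}

\begin{pf}{Lemma \ref{local}}
For $T\le1$ we use the norms
\[
\|\gd\|_{\mathcal X}=\operatorname*{ess\,sup}_{t,y}\,t^{1/4}|\gd|,\qquad
\|h\|_{\mathcal Y}=\sup_tt^{1/4}\|h(t)\|_{L^\infty}+\sup_{s<t}s^{3/8}\frac{\|h(t)-h(s)\|_{L^\infty}}{(t-s)^{1/8}} .
\]
Given $\gd$ with $\|\gd\|_{\mathcal X}\le K$, we solve \eqref{wg} for each $y$ and compute $\tau$. We then solve the heat equation \eqref{equ} with this $\tau$, and denote the new shear rate by $\mathcal F(\gd)$. Measurability in $y$ follows from the continuous dependence \eqref{diff}. We assume $K T^{1/4}\le1$, so that $\int_0^T\gd^2\,dt\le2$. By \eqref{L2} and \eqref{diff}, two such shear rates give
\begin{equation}\label{gb}
\|g_i(t,y)\|_M\le C,\qquad\|(g_1-g_2)(t,y)\|_M\le CT^{1/4}\|\gd_1-\gd_2\|_{\mathcal X}.
\end{equation}
Here and below, $C$ depends on the bounds for the data but not on $K$ or $T$.

Let $L$ be the self-adjoint operator on $L^2_M$ associated with the form $\|\nabla g\|_M^2$. Let $\mathcal Bg\in(H^1_M)'$ be the functional $\varphi\mapsto\int_Bg\,q_2\partial_1\varphi\,M$, whose norm is at most $\|g\|_M$. Then
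\[
g(t)=e^{-tL}g_0+\int_0^te^{-(t-s)L}\,\gd(s)\mathcal Bg(s)\,ds .
\]
The spectral theorem and the last inequality in \eqref{hardy} give, for $j=0,1$ and $t\le1$,
\begin{equation}\label{ker}
\big|\tau[L^je^{-tL}w]\big|\le Ct^{-j}\min\big(t^{-1/4}\|w\|_M,\ t^{-3/4}\|w\|_{(H^1_M)'}\big).
\end{equation}
The same bounds hold for the norm in the interpolation space $(L^2_M,H^1_M)_{1/2,1}$, on which $\tau[\cdot]$ is continuous. We may therefore apply $\tau[\cdot]$ under the integral sign.

By \eqref{ker}, $\|\tau[e^{-tL}g_0]\|_{\mathcal Y}\le C$. Now consider a source whose norm in $(H^1_M)'$ is at most $r^{-1/4}$ at time $r$. Its contribution to $\tau(t)$ is at most $C\int_0^t(t-r)^{-3/4}r^{-1/4}dr\le C$. Its contribution to $\tau(t)-\tau(s)$ is at most
\[
C(t-s)^{1/8}\int_0^s(s-r)^{-7/8}r^{-1/4}\,dr+C\int_s^t(t-r)^{-3/4}r^{-1/4}\,dr\le C(t-s)^{1/8}s^{-1/8}.
\]
In the last integral we used $r^{-1/4}\le s^{-1/8}(r-s)^{-1/8}$. The $\mathcal Y$-norm of this contribution is thus at most $CT^{1/4}$. With \eqref{gb}, we obtain
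\[
\|\tau\|_{\mathcal Y}\le C,\qquad\|\tau_1-\tau_2\|_{\mathcal Y}\le CT^{1/4}\|\gd_1-\gd_2\|_{\mathcal X}.
\]
On the other hand, \eqref{heat} and \eqref{cancel} with $s_0=0$ give $\|\cK h\|_{\mathcal X}\le C\|h\|_{\mathcal Y}$. By \eqref{duh}, $\|\mathcal F(\gd)\|_{\mathcal X}\le C_3$, and $\mathcal F$ has Lipschitz constant at most $CT^{1/4}$. We take $K=C_3$ and $T$ small, and apply the Banach fixed point theorem.
\end{pf}

\begin{lemma}\label{unique}
Let $(u_1,g_1)$ and $(u_2,g_2)$ be weak solutions on $[0,T]$ with the same data, where $g_0\in L^\infty(\Omega;L^2_M)$. If $\gd_2\in L^\infty(\Omega;L^2(0,T))$, the two solutions coincide.
\end{lemma}

\begin{pf}{Lemma \ref{unique}}
By \eqref{L2}, $g_2(t)$ stays bounded in $L^\infty(\Omega;L^2_M)$. The argument can thus be restarted, and it suffices to treat a short interval $[0,T_1]$ with $T_1\le1$. Let $w=\gd_1-\gd_2$ and $\hat\tau=\tau_1-\tau_2$. We fix $y$ and denote by $\|\cdot\|$ the norm of $L^2(0,T_1)$. We claim that, for $T_1$ small independently of $y$,
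\begin{equation}\label{mono}
\int_0^{T_1}\hat\tau\,w\,dt\ge-\frac\mu2\|w\|^2 .
\end{equation}

By \eqref{ent}, $\int_0^{T_1}\tau_i\gd_i\ge\|\tau_i\|^2-F[g_0]$. Since $F[g_0]\le\|g_0\|_M^2$, it follows that $\int_0^{T_1}\tau_i\gd_i\ge-C$ and $\|\tau_i\|\le C+\|\gd_i\|$. As $\|\gd_2\|\le C$, we get
\[
\int_0^{T_1}\hat\tau\,w=\int_0^{T_1}(\tau_1\gd_1-\tau_1\gd_2-\tau_2w)\ge-C(1+\|w\|).
\]
This implies \eqref{mono} when $\|w\|\ge K_1$, for a constant $K_1$ independent of $y$ and $T_1$.

If $\|w\|\le K_1$, then $\|\gd_1\|\le C$, and \eqref{diff} gives
\[
\sup_{[0,T_1]}\|\hat g\|_M^2+\int_0^{T_1}\|\nabla\hat g\|_M^2\le C\|w\|^2 .
\]
By \eqref{hardy}, $\|\hat\tau\|^2\le C\sqrt{T_1}\,\|w\|^2$. So \eqref{mono} holds in this case too, if $T_1$ is small.

Finally, the difference of the momentum equations gives
\[
\frac\rho2\|(u_1-u_2)(T_1)\|_{L^2}^2+\int_0^{T_1}\!\!\int_\Omega(\mu w^2+\hat\tau\,w)=0 .
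\]
By \eqref{mono}, $w=0$. Hence $u_1=u_2$, and $g_1=g_2$ by Lemma \ref{FP}.
\end{pf}

\noindent{\bf Completion of the proof of Theorem \ref{main}.}
Let $[0,T_0]$ be the interval given by Lemma \ref{local}, and suppose that this local solution has been extended to a weak solution on $[0,T]$. By \eqref{energy}, $\cE$ is bounded independently of $T$. Proposition \ref{reg}, with $\varepsilon=T_0$, bounds $\gd$ on $[T_0/2,T]\times\Omega$ independently of $T$. Hence $\|u(T)\|_{H^1}\le C$, and \eqref{L2} gives $\|g(T,y)\|_M\le Ce^{CT}$. Lemma \ref{local} extends the solution beyond $T$, by an amount of time which is bounded below as long as $T$ stays bounded. We thus obtain a global weak solution satisfying (i). It is unique by Lemma \ref{unique}.

Assertion (ii) follows from Proposition \ref{reg} and \eqref{energy}. So does (iii), with $\varepsilon=1$, because $\cE(t)$ is eventually below a constant independent of the data.

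For (iv), consider two solutions on $[0,T]$. We denote their differences by $\hat v,\hat g,\hat\tau$ and $w=\partial_y\hat v$. Then
\[
\rho\frac d{dt}\|\hat v\|_{L^2}^2+\mu\|w\|_{L^2}^2\le\frac1\mu\|\hat\tau\|_{L^2}^2 .
\]
We integrate \eqref{diff} over $\Omega$, multiply it by $\eta=\mu/(4\operatorname*{ess\,sup}\|g_2\|_M^2)$, and add it to this inequality. By \eqref{hardy}, $\mu^{-1}\hat\tau^2\le\frac\eta2\|\nabla\hat g\|_M^2+C\|\hat g\|_M^2$. In view of (i), the quantity $Y=\rho\|\hat v\|_{L^2}^2+\eta\int_\Omega\|\hat g\|_M^2$ satisfies
\begin{equation}\label{stab}
Y'+\frac\mu2\|w\|_{L^2}^2+\frac\eta2\int_\Omega\|\nabla\hat g\|_M^2\le C(1+t^{-1/2})\,Y .
\end{equation}
The Gronwall lemma gives (iv).

For (v), we repeat this computation over one period, for the reflected solution of Section \ref{s2} and its translate by $\delta>0$ in $y$. The reflected data $v(0)$ and $g_0$ are $H^1$ in $y$, so that $Y(0)\le C\delta^2$. There is one additional term, which we bound by moving the difference onto $\hat v$:
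\[
\Big|\int\big(R(t,y+\delta)-R(t,y)\big)\,\hat v\,dy\Big|\le C\delta\|w\|_{L^2}.
\]
Thus \eqref{stab} holds with $\mu/4$ in place of $\mu/2$, and with $C\delta^2$ added on the right. We apply the Gronwall lemma, divide by $\delta^2$, and let $\delta\to0$. This shows that $\partial_y^2u\in L^2((0,T)\times\Omega)$ and
\[
\partial_yg\in L^\infty(0,T;L^2(\Omega;L^2_M))\cap L^2((0,T)\times\Omega;H^1_M).
\]
By \eqref{hardy}, $\partial_y\tau$ is square integrable, and by \eqref{equ} so is $\partial_tu$.\hfill$\diamondsuit$

\section{The case of the inverse Langevin and Cohen springs}

The FENE force approximates the entropic force of a freely jointed chain, which is given by the inverse Langevin function \cite{BCAH}. Cohen \cite{Co} proposed a closer rational approximation. Theorem \ref{main} applies to both laws. Write $r=|q|$. For a nondecreasing radial potential, the concavity condition in \eqref{hyp} reads
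\[
U''(r)\ge U'(r)^2/m .
\]

Cohen's potential is $U=U_0+kr^2/2$, where $U_0$ is \eqref{fene}. Then $f-2k/(1-r^2)=k$, and
\[
U''\ge\frac{(U_0')^2}k+\frac{(kr)^2}k\ge\frac{(U')^2}{2k}.
\]
So \eqref{hyp} holds with $m=2k$.

The inverse Langevin law is $U'(r)=ks$, where $s>0$ is defined by $r=\coth s-1/s$. Since $0<dr/ds=s^{-2}-\sinh^{-2}s\le s^{-2}$, we have $U''\ge ks^2=(U')^2/k$. Near $r=0$, the function $f=ks/r$ is smooth in $r^2$. Near $r=1$, the relation $1-r=1/s-2/(e^{2s}-1)$ shows that $s-(1-r)^{-1}$ tends to zero together with all its derivatives. Hence
\[
f-\frac{2k}{1-r^2}=\frac kr\Big(s-\frac1{1-r}\Big)+\frac k{r(1+r)}
\]
is smooth up to $r=1$, and \eqref{hyp} holds with $m=k$.

\section*{Appendix: Dimensionless form of the equations}

Let $L_0$ be the width of the gap, $\rho_f$ the density of the fluid and $\eta_s$ the viscosity of the solvent. Let $q_{\max}$ be the maximal length of a dumbbell, $\zeta$ the friction coefficient of a bead, $k_BT$ the thermal energy and $n_p$ the number of dumbbells per unit volume. The potential $U$ is measured in units of $k_BT$. In physical variables, the right-hand side of \eqref{eqpsi} is multiplied by $2k_BT/\zeta$, and the polymer shear stress is $G_0\int q_2\,\partial_1U\,\psi\,dq$ with $G_0=n_pk_BT$. We set $t_c=\zeta q_{\max}^2/(2k_BT)$ and
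\[
t'=\frac t{t_c},\quad y'=\frac y{L_0},\quad q'=\frac q{q_{\max}},\quad u'=\frac{t_c}{L_0}u,\quad\psi'=q_{\max}^d\,\psi,\quad\tau'=\frac\tau{G_0}.
\]
The plate velocity is scaled like $u$, and the pressure gradient is divided by $G_0/L_0$. Dropping the primes, we obtain \eqref{system} with
\[
\rho=\frac{\rho_fL_0^2}{G_0t_c^2},\qquad\mu=\frac{\eta_s}{G_0t_c}.
\]
For a FENE spring of stiffness $H_0$, we have $2k=H_0q_{\max}^2/(k_BT)$. Since $\rho$, $\mu$, $k$ and the sizes of $V$ and $P$ are arbitrary, Theorem \ref{main} covers all Reynolds and Weissenberg numbers and every positive solvent viscosity.

\end{document}
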